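\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\CCC}{\mathbb C}
\newcommand{\EEE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Galois groups of Tutte polynomials with few variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohn, Cameron and M\"uller proved that the multivariate Tutte polynomial of a connected matroid of rank $n$, which has one variable for each element, has Galois group $S_n$. They conjectured that in characteristic zero this remains true when all elements carry the same variable, that is, for the standard Tutte polynomial. We prove their conjecture for almost all matroids. We also show that, in characteristic zero, three variables suffice for every connected matroid. Finally, in each fixed rank $n$ we prove the conjecture for all loopless matroids in which $n$ random elements form a basis with probability close enough to $1$; these include the projective and affine geometries over large finite fields. The full conjecture remains open.
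\end{abstract}

Throughout, $M$ is a matroid on a set $E$ of $m$ elements, with rank function $r$, closure operator $\cl$ and rank $n=r(E)$. Our matroid terminology is that of \cite{Oxley}, and $K$ always denotes a field of characteristic zero.

Given variables $q$ and $\bv=\{v_e\}_{e\in E}$, the multivariate Tutte polynomial of \cite{Sokal}, normalized as in \cite{BCM}, is
\[
\hat Z_M(q,\bv)=\sum_{A\subseteq E}q^{n-r(A)}\prod_{e\in A}v_e.
\]
If $M$ has no loops, this is a monic polynomial of degree $n$ in $q$. We write $Z_M(q,v)$ for the result of replacing every $v_e$ by a single variable $v$. It is related to the standard Tutte polynomial $T_M(x,y)$ by
\[
Z_M(q,v)=v^n\,T_M(1+q/v,\,1+v),
\]
so $\Gal(Z_M/K(v))=\Gal(T_M/K(y))$. We call $M$ \emph{full} if this group is $S_n$ for every $K$. Since $T_M$ has integer coefficients, the group is the same for all algebraically closed $K$, and it is enough to check fullness for $K=\CCC$.

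Bohn, Cameron and M\"uller \cite[Theorem 1]{BCM} showed that if $M$ is connected of positive rank, then $\hat Z_M$ has Galois group $S_n$ over the field generated by the $m$ variables $v_e$, in any characteristic. They conjectured \cite[Conjecture 9]{BCM} that every such matroid is full. Goodall, Jouve and Sereni \cite{GJS} confirmed this for some infinite families, including cycles and uniform matroids. They also used the large sieve to show that suitable linear combinations of Tutte polynomials generically have symmetric Galois group; such combinations need not be Tutte polynomials of matroids.

Our first result replaces the $m$ variables of \cite{BCM} by three.

\begin{Theorem}\label{T:three}
Let $M$ be a connected matroid of rank $n\ge2$. There is a partition $E=F\cup S\cup R$ with the following property. If the variables $v_e$ are replaced by $a$ on $F$, by $b$ on $S$ and by $c$ on $R$, then $\hat Z_M$ has Galois group $S_n$ over $K(a,b,c)$.
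\end{Theorem}

Specializing variables can only make the Galois group of a separable monic polynomial smaller, so this contains \cite[Theorem 1]{BCM} in characteristic zero. The other two results concern the conjecture itself.

\begin{Theorem}\label{T:almost}
Among all matroids on $\{1,\dots,m\}$, the proportion that are connected and full tends to $1$ as $m\to\infty$.
\end{Theorem}

\begin{Theorem}\label{T:fixed}
For every $n\ge2$ there is $\delta>0$ such that every loopless matroid of rank $n$ with $m$ elements and at least $(1-\delta)m^n/n!$ bases is full.
\end{Theorem}

We will use the theorem of Merino, de Mier and Noy \cite{MMN} that the Tutte polynomial of a connected matroid is irreducible in $\CCC[x,y]$. It implies that $Z_M$ is irreducible over $K(v)$ whenever $M$ is connected of positive rank.

The first two theorems are proved by degenerating to polynomials whose Galois groups are known. The next two lemmas, both standard, provide the means to do so.

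\begin{Lemma}\label{L:lift}
Let $k$ be a field and $f\in k[[\eps]][z]$. Suppose that the reduction $\bar f\in k[z]$ modulo $\eps$ is non-constant and separable, with splitting field $k'$. Then each root of $\bar f$ lifts to a unique root of $f$ in $k'[[\eps]]$. The group $\Gal(k'/k)$, acting on coefficients, permutes these lifts in the same way as it permutes the roots of $\bar f$.
\end{Lemma}

\begin{proof}
The first assertion is Hensel's lemma, and the second follows from uniqueness.
\end{proof}

\begin{Lemma}\label{L:model}
Let $k$ be algebraically closed of characteristic zero, and let $s\ge1$ and $n\ge2$. Over $k(t)$, the polynomial $z(z-1)^s+t$ has Galois group $S_{s+1}$, and $z^n+tz+1$ has Galois group $S_n$.
\end{Lemma}

\begin{proof}
Each equation expresses $t$ as a rational function of $z$ of the given degree, so both groups are transitive. The inertia group at $t=0$ in the first case, and at $t=\infty$ in the second, fixes one root and is transitive on the others. Hence both groups are doubly transitive, and it remains to find a transposition.

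The only possible finite critical points of $z(z-1)^s$ are $1$ and $1/(s+1)$. The latter is simple and has non-zero critical value. The finite critical points of $-z^{n-1}-1/z$ are the solutions of $(n-1)z^n=1$. They are simple, and their critical values $-n/((n-1)z)$ are distinct. So in both cases some inertia group is generated by a transposition.
\end{proof}

The partition in Theorem \ref{T:three} comes from the last step of an ear decomposition. We include the familiar argument.

\begin{Lemma}\label{L:ear}
Let $M$ be connected of rank $n\ge2$, and let $F$ be maximal among the proper flats for which $M|F$ is connected. Then $M/F$ has a spanning circuit $D$ that is independent in $M$.
\end{Lemma}

\begin{proof}
Flats of rank one are connected, so $F$ exists and has positive rank. If every circuit of $M/F$ were dependent in $M$, then every independent subset of $E\setminus F$ would be independent in $M/F$. This would give $r(E\setminus F)=n-r(F)$, contrary to connectivity. So some circuit $D$ of $M/F$ is independent in $M$.

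Now $D=C\setminus F$ for a circuit $C$ of $M$, and $C$ meets $F$ because $D$ is independent. Thus $M|(F\cup D)$ is connected. As $M$ is loopless, so is the restriction of $M$ to $\cl(F\cup D)$. This flat is $E$, by the maximality of $F$.
\end{proof}

With $F$ and $D$ as in the lemma, choose $g_0\in D$ and put
\[
S=D\setminus\{g_0\},\qquad R=E\setminus(F\cup S),\qquad d=r(F),\qquad s=\abs S.
\]
Then $S$ is a basis of $M/F$, so $s=n-d\ge1$, and $r(A\cup B)=r(A)+\abs B$ for all $A\subseteq F$ and $B\subseteq S$. Let $P$ be the specialization of $\hat Z_M$ described in Theorem \ref{T:three}, and let $f(q)=Z_{M|F}(q,a)$. The polynomial $f$ is monic of degree $d$ and irreducible over $K(a)$. Expanding in powers of $c$ gives
\begin{equation}\label{E:expand}
P=f(q)(q+b)^s+c\,P_1(q,b)+O(c^2),
\end{equation}
where
\[
P_1(q,b)=\sum_{g\in R}\ \sum_{A\subseteq F}\ \sum_{B\subseteq S}q^{n-r(A\cup B\cup\{g\})}a^{\abs A}b^{\abs B}.
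\]

\begin{Lemma}\label{L:nonzero}
If $\xi$ is a root of $f$ in an algebraic closure of $K(a)$, then $P_1(\xi,-\xi)\ne0$.
\end{Lemma}

\begin{proof}
For $g\in R$, let $S_g\cup\{g\}$ be the fundamental circuit of $g$ with respect to $S$ in $M/F$. We claim that, for $A\subseteq F$ and $B\subseteq S$,
\begin{equation}\label{E:closure}
g\in\cl(A\cup B)\quad\Longleftrightarrow\quad S_g\subseteq B\ \text{ and }\ g\in\cl(A\cup S).
\end{equation}
The condition $S_g\subseteq B$ is equivalent to $g\in\cl(F\cup B)$, so the forward implication is clear. For the converse, submodularity applied to $A\cup S\cup\{g\}$ and $F\cup B\cup\{g\}$ gives
\[
r(A\cup B\cup\{g\})\le(r(A)+s)+(d+\abs B)-n=r(A\cup B).
\]

Let $\chi$ be $1$ if $g\in\cl(A\cup B)$ and $0$ otherwise. The term of $P_1(q,-q)$ indexed by $g,A,B$ equals
\[
(-1)^{\abs B}q^{n-r(A)-1}\bigl(1+(q-1)\chi\bigr)a^{\abs A}.
\]
We sum over $B$ first. We have $\sum_B(-1)^{\abs B}=0$. By \eqref{E:closure}, the sum $\sum_B(-1)^{\abs B}\chi$ is $(-1)^s$ if $S_g=S$ and $g\in\cl(A\cup S)$, and is zero otherwise. Writing $\nu(A)$ for the number of $g\in R$ that satisfy these two conditions, we obtain
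\[
P_1(q,-q)=(-1)^s(q-1)q^{s-1}W(q),\qquad W(q)=\sum_{A\subseteq F}\nu(A)q^{d-r(A)}a^{\abs A}.
\]

Every element counted by $\nu(\emptyset)$ is counted by $\nu(F)$. The element $g_0$ is counted by $\nu(F)$, but not by $\nu(\emptyset)$, since $D$ is independent in $M$. So the coefficient $\nu(F)-\nu(\emptyset)$ of $a^{\abs F}$ in $W-\nu(\emptyset)f$ is non-zero. This difference has degree less than $d$ in $q$, and $f$ is irreducible, so $W(\xi)\ne0$. Finally $\xi\ne0,1$, because $f(0)$ contains the term $a^{\abs F}$ and $f(1)=(1+a)^{\abs F}$.
\end{proof}

As in the second proof in \cite{BCM}, we now study the transpositions in the Galois group.

\begin{proof}[Proof of Theorem \ref{T:three}]
The monic polynomial $P$ is irreducible, since its specialization $Z_M$ at $a=b=c=v$ is. So $G=\Gal(P/K(a,b,c))$ is transitive. Call two roots equivalent if they are equal or their transposition lies in $G$. This is a $G$-invariant equivalence relation, so all its classes have the same size. We must show that there is only one class.

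We first show that the classes have size at least $s+1$. Let $k$ be an algebraic closure of $K(a)$, and let $\xi\in k$ be a root of $f$. Embed $K(a,b,c)$ in $k(t)((\eps))$ by
\[
b=-\xi-\eps,\qquad c=t\eps^{s+1}.
\]
By \eqref{E:expand}, $P\equiv f(q)(q-\xi)^s$ modulo $\eps$. The $d-1$ roots of $f$ other than $\xi$ are simple roots of this reduction, and so lift to roots of $P$ in $k(t)[[\eps]]$. To find the other $s+1$ roots, put $q=\xi+\eps z$. Then
\[
\eps^{-s-1}P\equiv f'(\xi)\,z(z-1)^s+P_1(\xi,-\xi)\,t\pmod\eps.
\]
Here $f'(\xi)\ne0$, and $P_1(\xi,-\xi)\ne0$ by Lemma \ref{L:nonzero}. By Lemmas \ref{L:lift} and \ref{L:model}, $G$ contains every permutation of these $s+1$ roots that fixes the other $d-1$.

Next we work over $K(a,b)((c))$. Hensel's lemma gives a factorization $P=UV$ into monic polynomials with $U\equiv f$ and $V\equiv(q+b)^s$ modulo $c$. The factor $U$ is irreducible, because $f$ is irreducible over $K(a,b)$. Lemma \ref{L:nonzero} shows that $P_1(q,-q)$ is not the zero polynomial, so $P(-b)=U(-b)V(-b)$ is divisible by $c$ but not by $c^2$. Hence $V$ is an Eisenstein polynomial in $q+b$. It follows that $G$ has a subgroup $H$ whose two orbits are the roots of $U$ and the roots of $V$. Over $\overline{K(a,b)}((c))$, the factor $U$ splits, while $V$ is still Eisenstein. So $H$ has a subgroup $I$ that fixes every root of $U$ and is transitive on the roots of $V$.

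Let $\Omega$ be a class containing a root of $V$. Since $\abs\Omega>s$, it also contains a root of $U$. Thus $\Omega$ is invariant under $I$, and contains all roots of $V$. But then $\Omega$ is invariant under $H$, and so contains all roots of $U$ too.
\end{proof}

We turn to Theorem \ref{T:almost}. Relaxing a circuit-hyperplane changes $Z_M$ by a fixed polynomial, and a typical matroid has a very large number of circuit-hyperplanes. We will show that on the resulting line of polynomials only a few points have a Galois group smaller than $S_n$.

Say that $M$ is \emph{strictly balanced} if $m\,r(A)>n\abs A$ for every non-empty proper subset $A$ of $E$. Such a matroid is connected, as then $r(A)+r(E\setminus A)>n$.

\begin{Proposition}\label{P:line}
Let $M$ be strictly balanced, with $n\ge3$ and $m\ge n+2$. For all but at most $8n^2m$ complex numbers $\lambda$, the polynomial
\[
Z_\lambda=Z_M(q,v)+\lambda v^n(q-1)
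\]
has Galois group $S_n$ over $\CCC(v)$.
\end{Proposition}

\begin{proof}
Put $\mu=mn-m-n^2$, which is positive by our assumptions. Substituting $v=\eps^{-n}$ and $q=\eps^{-m}z$ gives
\begin{equation}\label{E:infinity}
\eps^{mn}Z_\lambda=\sum_{A\subseteq E}z^{n-r(A)}\eps^{m\,r(A)-n\abs A}+\lambda\eps^\mu(z-\eps^m).
\end{equation}
As $M$ is strictly balanced, the sum over $A$ is congruent to $z^n+1$ modulo $\eps$.

First regard $\lambda$ as a variable, and put $\lambda=t\eps^{-\mu}$. Then \eqref{E:infinity} reduces to $z^n+tz+1$. By Lemmas \ref{L:lift} and \ref{L:model}, the Galois group of $Z_\lambda$ over $\CCC(v,\lambda)$ is $S_n$. In particular the discriminant $\Delta(v,\lambda)$ of $Z_\lambda$ with respect to $q$ has an irreducible factor of odd multiplicity. If instead $\lambda$ is any complex number, then \eqref{E:infinity} reduces to the separable polynomial $z^n+1$. So $\Delta$ does not vanish identically for any value of $\lambda$, and every irreducible factor of $\Delta$ involves $v$.

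Let $\Delta_0$ be the product of the distinct irreducible factors of $\Delta$. The discriminant has degree $2n-2$ in the coefficients, so $\Delta_0$ has degree at most $(2n-2)m$ in $v$ and at most $2n-2$ in $\lambda$. The resultant of $\Delta_0$ and $\partial\Delta_0/\partial v$ with respect to $v$ is therefore a non-zero polynomial in $\lambda$ of degree at most $8n^2m$. Let $\Lambda$ be its set of zeros. For $\lambda\notin\Lambda$, the polynomial $\Delta_0(v,\lambda)$ keeps its degree in $v$ and has distinct roots.

Fix $\lambda_0\notin\Lambda$, and let $G_0=\Gal(Z_{\lambda_0}/\CCC(v))$. By the last observation, $\Delta(v,\lambda_0)$ has a root of odd multiplicity, so $G_0$ contains an odd permutation. The same observation shows that
\[
\mathcal U=\{(v,\lambda)\in\CCC^2:\lambda\notin\Lambda,\ \Delta(v,\lambda)\ne0\}
\]
is a locally trivial fibre bundle over $\CCC\setminus\Lambda$, with connected fibres. By the exact homotopy sequence, the fundamental group of the fibre over $\lambda_0$ has normal image in $\pi_1(\mathcal U)$. The roots of $Z_\lambda$ form an $n$-sheeted covering of $\mathcal U$, and Galois groups over complex function fields agree with monodromy groups \cite[\S1]{Harris}. Thus this covering has monodromy group $S_n$, and its restriction to the fibre has monodromy group $G_0$. So $G_0$ is a normal subgroup of $S_n$ containing an odd permutation, and $G_0=S_n$.
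\end{proof}

Suppose that $0<n<m$. Call an $n$-element set $X\subseteq E$ \emph{free} if every $n$-element set $Y$ with $\abs{X\cap Y}=n-1$ is a basis. Every circuit-hyperplane is free. The next lemma describes relaxation and its inverse, which also underlie the counting in \cite{PvdP18}.

\begin{Lemma}\label{L:switch}
If $X$ is free, then $r(X)\in\{n-1,n\}$. Replacing $r(X)$ by the other of these two values, and leaving all other ranks unchanged, gives a matroid. Lowering $r(X)$ in this way adds $v^n(q-1)$ to $Z_M$.
\end{Lemma}

\begin{proof}
Every proper subset of $X$ is independent, and every proper superset is spanning. So $r(X)\in\{n-1,n\}$, and with either value, adding an element to a set raises its rank by $0$ or $1$. It remains to check the inequalities
\[
r(A\cup\{e\})+r(A\cup\{e'\})\ge r(A)+r(A\cup\{e,e'\})
\]
for distinct $e,e'\notin A$ in which $X$ occurs. If $X=A$ or $X=A\cup\{e,e'\}$, the inequality reads $r(X)\le n$. If $X$ occurs on the left, it reads $r(X)\ge n-1$. The last assertion follows from the definition of $Z_M$.
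\end{proof}

We also need a sufficient condition for strict balance.

\begin{Lemma}\label{L:balanced}
Suppose that $m/3\le n\le2m/3$, and that the proportion of $n$-element subsets of $E$ that are dependent is less than $1/162$. Then $M$ is strictly balanced.
\end{Lemma}

\begin{proof}
Put $p=n/m$, and suppose that $r(A)\le p\abs A$ for a non-empty proper subset $A$. Choose an $n$-element set $X$ uniformly at random, and let $\eta=\abs{X\cap A}-p\abs A$. If $\eta>0$, then $X$ is dependent. With $\ell=\min(\abs A,m-\abs A)$, we have $\EEE\eta=0$ and
\[
\EEE\eta^2=p(1-p)\frac{\abs A(m-\abs A)}{m-1}\ge\frac\ell9.
\]
Up to sign, $\eta$ is the centred number of successes in $\ell$ draws without replacement from a population in which a proportion $p$ are successes. By \cite[Theorem 4]{Hoeffding}, the expectation of a continuous convex function of this number is at most the corresponding expectation for draws with replacement. Hence $\EEE\eta^4\le3\ell^2/16+\ell/4\le\ell^2/2$. The Cauchy--Schwarz and H\"older inequalities now give
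\[
\Pr(\eta>0)\ge\frac{(\EEE\abs\eta)^2}{4\,\EEE\eta^2}\ge\frac{(\EEE\eta^2)^2}{4\,\EEE\eta^4}\ge\frac1{162},
\]
a contradiction.
\end{proof}

Let $\mathcal M_m$ be the set of matroids on $\{1,\dots,m\}$, and put $N=\binom m{\lfloor m/2\rfloor}$. A construction of Graham and Sloane \cite{GS} shows that $\abs{\mathcal M_m}\ge2^{N/m}$; see \cite[\S2.2]{PvdP18}. The following facts are due to Pendavingh and van der Pol. Part (a) is in \cite[Theorem 16]{PvdP15}, and parts (b) and (c) are the main results of \cite{PvdP18}.

\begin{Proposition}\label{P:count}
There are a constant $C$ and subsets $\mathcal N_m\subseteq\mathcal M_m$, with $\abs{\mathcal N_m}/\abs{\mathcal M_m}\to1$, such that the following hold for large $m$.
\begin{enumerate}
\item[(a)] Every $M\in\mathcal N_m$ has rank $n$ with $\abs{n-m/2}\le C\sqrt m$.
\item[(b)] For every $M\in\mathcal N_m$, the proportion of $n$-element sets that are dependent is at most $C(\log m)^3/m$.
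\item[(c)] As $M$ runs over the members of $\mathcal N_m$ of a given rank $n$, the collection of dependent $n$-element sets that are not circuit-hyperplanes takes at most $2^{CN(\log m)^3/m^2}$ different values.
\end{enumerate}
\end{Proposition}

We can now carry out the count.

\begin{proof}[Proof of Theorem \ref{T:almost}]
Let $m$ be large. Call $M\in\mathcal M_m$ \emph{typical} if $m/3\le n\le2m/3$, it is strictly balanced, and it has at least $m^{11}$ circuit-hyperplanes. Every member of $\mathcal N_m$ has the first two properties, by Proposition \ref{P:count} and Lemma \ref{L:balanced}. A matroid is determined by its rank and its non-bases. So by part (c), the number of members of $\mathcal N_m$ without the third property is at most
\[
(m+1)\,2^{CN(\log m)^3/m^2}\,(2^m+1)^{m^{11}}=2^{o(N/m)}.
\]
Thus almost all matroids are typical, and in particular connected. It remains to bound the number of typical matroids that are not full.

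As in \cite{GS}, we sort sets by the sum of their elements. For a residue $j$ modulo $m$ and a matroid $M$ with $0<n<m$, let $\mathcal F_j(M)$ be the collection of free sets whose sum is congruent to $j$. Two $n$-element sets with congruent sums cannot meet in exactly $n-1$ elements. So applying Lemma \ref{L:switch} to a member of $\mathcal F_j(M)$ does not change $\mathcal F_j(M)$. For each $j$, these operations therefore partition the matroids of rank $n$ into classes. If $\abs{\mathcal F_j(M)}=w$, then the class of $M$ has $2^w$ members, one for each choice of the sets in $\mathcal F_j(M)$ that are to be dependent.

Suppose that $M$ is typical and $w\ge m^{10}$, and that $i_0$ of the sets in $\mathcal F_j(M)$ are dependent in $M$. The $\binom wi$ members of its class in which exactly $i$ of them are dependent all have the polynomial
\[
Z_M+(i-i_0)v^n(q-1).
\]
By Proposition \ref{P:line}, these matroids are full for all but at most $8m^3$ values of $i$. Since $\binom wi\le2^w/\sqrt w$, the proportion of the class that is not full is at most $8m^3/m^5=8/m^2$.

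Every typical matroid $M$ has at least $m^{11}$ free sets, so $\abs{\mathcal F_j(M)}\ge m^{10}$ for some $j$. For each of the $m$ values of $j$ the classes are disjoint. Hence at most $8\abs{\mathcal M_m}/m$ typical matroids are not full.
\end{proof}

For Theorem \ref{T:fixed} we use an analytic limit in place of an algebraic one. Consider monic polynomials of degree $n$ in $z$ whose coefficients are entire functions of $\theta$, and whose discriminant is not identically zero. Continuing the roots around loops that avoid the zeros of the discriminant defines the monodromy group. If the coefficients are polynomials, this is the Galois group over $\CCC(\theta)$.

\begin{Lemma}\label{L:limit}
Suppose that the monic polynomials $f_j(z,\theta)$, of degree $n$ and with entire coefficients, converge locally uniformly to $f(z,\theta)$. If $f$ has monodromy group $S_n$, then so has $f_j$ for all large $j$.
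\end{Lemma}

\begin{proof}
Choose finitely many loops with a common base point whose permutations generate the monodromy group of $f$. On the compact union of these loops, the distances between the roots of $f$ are bounded below, and the roots of $f_j$ converge uniformly to those of $f$. So for large $j$ each loop induces the same permutation for $f_j$ as for $f$.
\end{proof}

\begin{Lemma}\label{L:entire}
For $n\ge2$, put
\[
Q(z)=\sum_{i=0}^{n-1}\frac{z^{n-i}}{i!},\qquad h(\theta)=\sum_{i\ge n}\frac{\theta^{i-n}}{i!}.
\]
Then $Q(z)+h(\theta)$ has monodromy group $S_n$.
\end{Lemma}

\begin{proof}
Comparing coefficients shows that
\[
z^2Q'=(nz-1)Q+\frac z{(n-1)!}.
\]
Let $z$ be a critical point of $Q$. Then $z\ne0$, and the identity and its derivative show that $z\ne1/n$ and
\[
Q(z)=\frac z{(n-1)!\,(1-nz)},\qquad z^2Q''(z)=\frac1{(n-1)!\,(1-nz)}.
\]
So the critical points are simple, and the critical values are distinct and non-zero. The monodromy group of $Q(z)+t$ is thus transitive and generated by transpositions, and is $S_n$. A small loop about $t=0$ acts trivially, so every permutation is induced by a loop that avoids $0$ and has winding number zero about it. Such loops lift through $t=e^\tau$. Hence $Q(z)+e^\tau$ has monodromy group $S_n$.

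For $j\ge1$, put $\omega_j=2\pi j\sqrt{-1}$ and $\theta_j=\omega_j+n\log\omega_j$. Then $e^{\theta_j}=\omega_j^n$ and $\theta_j/\omega_j\to1$. Since $h(\theta)=\theta^{-n}e^\theta+O(1/\abs\theta)$ for $\abs\theta\ge1$, the functions $h(\theta_j+\tau)$ converge locally uniformly to $e^\tau$. The result follows from Lemma \ref{L:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fixed}]
Suppose that the theorem fails in rank $n$. Then there is a sequence of loopless matroids of rank $n$, none of them full, with $(1-o(1))m^n/n!$ bases. Along this sequence $m\to\infty$, and the proportion of $n$-element sets that are bases tends to $1$. Subsets of bases are independent and supersets are spanning, so for each fixed $i$ the proportion of $i$-element sets of rank $\min(i,n)$ also tends to $1$. Consider
\[
m^{-n}\,T_M(1+mz,\,1+\theta/m)=\sum_{A\subseteq E}z^{n-r(A)}\theta^{\abs A-r(A)}m^{-\abs A}.
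\]
The terms with $\abs A=i$ have a sum that converges to $z^{n-i}/i!$ if $i<n$, and to $\theta^{i-n}/i!$ if $i\ge n$. For $\abs z,\abs\theta\le\rho$, where $\rho\ge1$, this sum is bounded in absolute value by $\rho^{n+i}/i!$. So these monic polynomials converge locally uniformly to $Q(z)+h(\theta)$. By Lemmas \ref{L:limit} and \ref{L:entire}, all but finitely many matroids in the sequence are full, a contradiction.
\end{proof}

\begin{Remark}
If every hyperplane of $M$ has at most $\delta m/n$ elements, then choosing a basis one element at a time shows that there are at least $(1-\delta)m^n/n!$ bases. So, for fixed $n\ge2$, Theorem \ref{T:fixed} applies to the projective and affine geometries of rank $n$ over all sufficiently large finite fields, and to all sufficiently large sparse paving matroids of rank $n$.

Duality permutes $\mathcal M_m$ and exchanges $x$ and $y$. Theorem \ref{T:almost} therefore also shows that, for almost all matroids, $T_M$ has Galois group $S_{m-n}$ as a polynomial in $y$ over $K(x)$.
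\end{Remark}

These results do not settle the conjecture of Bohn, Cameron and M\"uller. Proposition \ref{P:line} bounds the number of exceptional values of $\lambda$ but does not locate them, so it cannot certify a given matroid. Moreover, almost all matroids are non-representable \cite{Nelson}, so Theorem \ref{T:almost} gives no information about graphs. A natural next step would be to decide whether two variables suffice in Theorem \ref{T:three}. It would also be interesting to know whether any bounded number suffices in positive characteristic, where the irreducibility theorem of \cite{MMN}, on which our proof depends, can fail.

\end{document}
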